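\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\setminus}
\newcommand{\K}{\mathcal K}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Dv}{Density$^\vee$}
\newcommand{\Sv}{Splitting$^\vee$}

\title{Existentially Closed Algebras of Intuitionistic Logic\\ and Its Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carai and Ghilardi gave a finite axiomatization of the model completion of Brouwerian semilattices. We extend their theorem to every fragment of intuitionistic propositional logic that contains implication, whether locally finite or not. In particular, the Density and Splitting axioms of Darni\`ere and Junker axiomatize the model completion of Heyting algebras. We also obtain finite axiomatizations for all varieties of Brouwerian semilattices, Brouwerian algebras or Heyting algebras that have a model completion, and for diagonalizable algebras.
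\end{abstract}

\section{Introduction}

Many varieties arising from propositional logics have a model completion. For Brouwerian semilattices this follows from local finiteness and amalgamation~\cite{Whe76}. For Heyting algebras and diagonalizable algebras it was derived by Ghilardi and Zawadowski~\cite{GZ97,GZ02} from the uniform interpolation theorems of Pitts~\cite{Pit92} and Shavrukov~\cite{Sha93}. Finite axiomatizations were found by Albert and Burris~\cite{AB86} for posets and semilattices, by Darni\`ere and Junker~\cite{DJ18} for the locally finite amalgamable varieties of Heyting algebras, and by Carai and Ghilardi~\cite{CG} for Brouwerian semilattices. The last two papers classify the minimal extensions of finite algebras, a method that depends on local finiteness.

For the variety of all Heyting algebras, Darni\`ere and Junker isolated two axioms. They proved that these hold in the existentially closed algebras and suffice to embed finite extensions of finite subalgebras. Darni\`ere~\cite{Dar18} then characterized the existentially closed Heyting algebras by these two axioms together with a `QE property', an infinite family of conditions that amounts to quantifier elimination. Recently Ye~\cite{Ye26} showed that a variant of the two axioms characterizes existential closedness among local Heyting algebras that are locally finite. To our knowledge, no finite axiomatization was known for Heyting algebras or for diagonalizable algebras.

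In this paper we dispense with local finiteness. Instead of a finite extension we use the finite poset of types of a solution of a system, as in a filtration. Induction along such a poset goes back to the semantic proofs of uniform interpolation~\cite{GZ95,Vis96}, and the recursion of Lemma~\ref{lem:guide} is in the spirit of the automata-theoretic treatment of bisimulation quantifiers~\cite{DH00}. Those arguments build a new model. Our point is that the construction can be carried out inside a given algebra, by finitely many applications of two fixed axioms. The axiomatizations do not rely on uniform interpolation.

\subsection{Statement of the main result}

Let $\{\to,1\}\subseteq\tau\subseteq\{\wedge,\vee,\to,0,1\}$, and let $\K_\tau$ be the class of subalgebras of the $\tau$-reducts of Heyting algebras. When $\wedge\in\tau$, this is one of the four finitely based varieties in the table below. When $\tau=\{\to,1\}$, it is the variety of Hilbert algebras.

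We write $a\ll b$ if $a\le b$ and $b\to a=a$. The first three axioms below are from~\cite{CG}, the last two from~\cite{DJ18}.

\medskip\noindent\textbf{[Density 1]} Every $c$ admits some $b\ne1$ with $b\ll c$.

\medskip\noindent\textbf{[Density 2]} If $1\ne a_i\ll c$ and $d\to a_i=a_i$ for $i=1,2$, then there is $b\neq1$ with
\[a_1\ll b,\qquad a_2\ll b,\qquad b\ll c,\qquad d\to b=b.\]

\noindent\textbf{[Splitting]} If $1\ne a\ll b_1\wedge b_2$, then there are $a_1,a_2\ne1$ with
\begin{gather*}
a_2\to a=a_1\le b_1,\qquad a_1\to a=a_2\le b_2,\\
a_2\to b_1=b_2\to b_1,\qquad a_1\to b_2=b_1\to b_2.
\end{gather*}

\noindent\textbf{[\Dv]} If $1\ne a\ll c$, then there is $b\ne1$ with $a\ll b\ll c$.

\medskip\noindent\textbf{[\Sv]} If $1\ne a\ll b_1\wedge b_2$, then there are $a_1,a_2\ne1$ with
\[a_2\to a=a_1\le b_1,\qquad a_1\to a=a_2\le b_2,\qquad a_1\vee a_2=b_1\vee b_2.\]

\begin{theorem}\label{th:A}
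For each of the eight signatures $\tau$, the class $\K_\tau$ has a finitely axiomatizable model completion. If $\wedge\in\tau$, it is given by the equations of $\K_\tau$ and the following axioms.
\begin{center}\upshape\small
\begin{tabular}{lll}
Brouwerian semilattices & $\wedge,\to,1$ & Density 1, Density 2, Splitting\\
bounded Brouwerian semilattices & $\wedge,\to,0,1$ & Density 2, Splitting\\
Brouwerian algebras & $\wedge,\vee,\to,1$ & Density 1, \Dv, \Sv\\
Heyting algebras & $\wedge,\vee,\to,0,1$ & \Dv, \Sv
\end{tabular}
\end{center}
If $\wedge\notin\tau$, its models are the $\tau$-reducts of the existentially closed members of $\K_{\tau\cup\{\wedge\}}$.
\end{theorem}

The first line of the table is the theorem of~\cite{CG}, which we use and do not reprove. The last line is the main new case. It shows that the QE property of~\cite{Dar18} is redundant.

\begin{theorem}\label{th:B}
If a variety of Brouwerian semilattices, of Brouwerian algebras or of Heyting algebras has a model completion, then this model completion is finitely axiomatizable.
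\end{theorem}

We do not treat proper subvarieties in the other five signatures.

A \emph{diagonalizable algebra} is a Boolean algebra with an operator $\Box$ that preserves finite meets and satisfies $\Box(\Box a\to a)=\Box a$. Put $\Diamond=\neg\Box\neg$, and call $w$ \emph{open} if $w\le\Box w$.

\medskip\noindent\textbf{[Reduction]} If $v_1,v_2$ are open, then there are disjoint open elements $w_1\le v_1$ and $w_2\le v_2$ with $w_1\vee w_2=v_1\vee v_2$.

\medskip\noindent\textbf{[Doubling]} If $w$ is open and $0\ne e\le w$, then there are disjoint nonzero $e_1,e_2\le e$ with $\Diamond e_1=\Diamond e_2=\Diamond e\wedge\neg w$.

\begin{theorem}\label{th:C}
The model completion of diagonalizable algebras is given by their equations together with Reduction and Doubling.
\end{theorem}

A finite list of axioms can be checked in a concrete structure, and we obtain the following example.

\begin{proposition}\label{pr:perfect}
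The perfect subsets of the Cantor space, ordered by reverse inclusion, form a complete and existentially closed Heyting algebra.
\end{proposition}

Section~\ref{s:pre} recalls the duality and the model theory that we need. Section~\ref{s:types} reduces the truth of an existential sentence to a labelling problem, and Section~\ref{s:axioms} solves this problem from the axioms. Section~\ref{s:other} completes the proofs of Theorems~\ref{th:A} and~\ref{th:B}, and Section~\ref{s:GL} proves Theorem~\ref{th:C}. Section~\ref{s:prop} contains the example and some further properties.

\section{Preliminary Background}\label{s:pre}

\subsection{Esakia duality}

We refer to~\cite{Esa19}. The Esakia space $X$ of a Heyting algebra $H$ is the set of its prime filters, ordered by inclusion, with the patch topology. We identify $H$ with the algebra of clopen upsets of $X$, in which $U\to V=X\sm\dn(U\sm V)$. Every clopen set is a finite union of differences of clopen upsets, and $\dn S$ is clopen whenever $S$ is. Every point lies below a maximal one. Clopen subsets of Esakia spaces, and their products with finite posets, are Esakia spaces.

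Embeddings of algebras are dual to continuous surjective p-morphisms. Taking inverse images along such a map is injective and commutes with the Boolean operations and with $\dn$.

\emph{All subsets of dual spaces that we introduce are clopen}, and we shall not repeat this. For downsets $A,B$ we write $B\Subset A$ if $B\subseteq A=\dn(A\sm B)$. This is the relation $a\ll b$ between their complements. So \Dv\ and \Sv\ are equivalent to the following statements about downsets.
\begin{itemize}
\item[(D)] If $C\Subset A\ne\emptyset$, then $C\Subset B\Subset A$ for some $B\neq\emptyset$.
\item[(S)] If $B_1\cup B_2\Subset A\ne\emptyset$, then there are nonempty $A_1,A_2$ with
\[B_1\subseteq A_1=\dn(A\sm A_2),\quad B_2\subseteq A_2=\dn(A\sm A_1),\quad A_1\cap A_2=B_1\cap B_2.\]
\end{itemize}

\subsection{Existentially closed algebras}

A member $L$ of a universal class $\K$ is \emph{existentially closed} if every existential sentence with parameters in $L$ that holds in an extension of $L$ in $\K$ holds in $L$. A theory $T$ is a \emph{model completion} of $\K$ if it eliminates quantifiers, its models lie in $\K$, and every member of $\K$ embeds into one of them. In that case the models of $T$ are the existentially closed members of $\K$, and $\K$ has the amalgamation property. The following criterion is standard, see~\cite[Section 3.5]{CK90}.

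\begin{lemma}\label{lem:crit}
A theory $T$ whose models lie in $\K$ is a model completion of $\K$ iff:
\begin{enumerate}[label=(\alph*)]
\item every existentially closed member of $\K$ is a model of $T$;
\item if $L\models T$ and $L'\in\K$ have a common finitely generated subalgebra $L_0$, then every existential sentence with parameters in $L_0$ that holds in $L'$ holds in $L$.
\end{enumerate}
\end{lemma}

For axioms like ours, (a) follows once each instance has a witness in some extension. If $\K$ is locally finite, (b) follows once every minimal extension in $\K$ of a finite subalgebra of $L$ embeds into $L$ over that subalgebra.

\section{Types and labellings}\label{s:types}

In Sections~\ref{s:types} and~\ref{s:axioms} we fix Heyting algebras $H,H'$ with a common subalgebra $H_0$, and denote their spaces by $X,X',X_0$. We also fix an existential sentence $\varphi$ with parameters in $H_0$ that holds in $H'$.

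Choose witnesses for $\varphi$ in $H'$. Let $\Sigma\subseteq H'$ be a finite set containing $0$, $1$ and the values of all the subterms of $\varphi$, and put $\Sigma_0=\Sigma\cap H_0$. To show that $\varphi$ holds in $H$, it is enough to find an injective map $e:\Sigma\to H$ that fixes $\Sigma_0$ pointwise and satisfies $e(u*v)=e(u)*e(v)$ whenever $u,v,u*v\in\Sigma$ and $*\in\{\wedge,\vee,\to\}$.

\begin{definition}
The \emph{type} of $x'\in X'$ is the set $x'\cap\Sigma$. Let $P$ be the finite set of all types, ordered by inclusion. A \emph{demand} of $t\in P$ is a pair $(u,v)$ with $u,v,u\to v\in\Sigma$, $u\to v\notin t$ and $u\notin t$. A type $s$ \emph{meets} this demand if $t\subseteq s$, $u\in s$ and $v\notin s$.
\end{definition}

A type that meets a demand of $t$ contains $t$ strictly. If $x'$ has type $t$, then each demand of $t$ is met by the type of some $y'\ge x'$. We put
\[C_t=\{x\in X\mid x\cap\Sigma_0=t\cap\Sigma_0\}.\]

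\begin{definition}
Let $V$ be an upset of an Esakia space. A \emph{labelling} of $V$ is an order preserving map $f:V\to P$ with clopen fibres such that, for every $x\in V$, each demand of $f(x)$ is met by $f(y)$ for some $y\ge x$.
\end{definition}

\begin{lemma}\label{lem:label}
If $X$ has a surjective labelling $f$ with $x\in C_{f(x)}$ for all $x$, then $\varphi$ holds in $H$.
\end{lemma}

\begin{proof}
Let $e(u)=\{x\mid u\in f(x)\}$. This is a clopen upset, and it equals $u$ when $u\in\Sigma_0$. Types are traces of prime filters, so $e$ respects $\wedge$ and $\vee$. Types separate the elements of $\Sigma$ and $f$ is surjective, so $e$ is injective.

Let $u,v,u\to v\in\Sigma$. If $u\to v\in f(x)$, $y\ge x$ and $u\in f(y)$, then $v\in f(y)$. If $u\to v\notin f(x)$, then some $y\ge x$ has $u\in f(y)$ and $v\notin f(y)$: take $y=x$ if $u\in f(x)$, and use the demand $(u,v)$ otherwise. Hence $e(u\to v)=e(u)\to e(v)$.
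\end{proof}

The next notion records where each label may be used.

\begin{definition}
A \emph{guide} on an Esakia space is a family $(E_t,V_t)_{t\in P}$ of subsets, where the $V_t$ are upsets, such that:
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item $E_t\subseteq V_t\subseteq E_t\cup\bigcup_{s\supsetneq t}V_s$;
\item for each demand of $t$, we have $E_t\subseteq\dn\bigcup\{E_s\mid s\text{ meets that demand}\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:guide}
There is a guide on $X$ with $X=\bigcup_tV_t$ and $\emptyset\ne E_t\subseteq C_t$ for all $t$. Its sets are obtained from the $C_t$ by Boolean operations and $\dn$.
\end{lemma}

\begin{proof}
Write $\Box S=X\sm\dn(X\sm S)$ for the largest upset contained in $S$. Starting from the maximal types, define
\begin{gather*}
G_t=C_t\cap\bigcap_{\delta\text{ demand of }t}\dn\bigcup\{E_s\mid s\text{ meets }\delta\},\\
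V_t=\Box\Big(G_t\cup\bigcup_{s\supsetneq t}V_s\Big),\qquad E_t=G_t\cap V_t.
\end{gather*}
Conditions (G1) and (G2) and the inclusion $E_t\subseteq C_t$ are immediate.

The same formulas define sets $C'_t,G'_t,V'_t,E'_t$ in $X'$, and also corresponding sets in $X_0$. The sets in $X$ and in $X'$ are the inverse images of those in $X_0$ under two surjections. So it suffices to show that the $V'_t$ cover $X'$ and that the $E'_t$ are nonempty.

We show by downward induction on $t$ that every point $x'$ of type $t$ lies in $E'_t$. Clearly $x'\in C'_t$. Each demand of $t$ is met by the type $s$ of some $y'\ge x'$, and $y'\in E'_s$ by induction. Thus all points of type $t$ lie in $G'_t$. A point above $x'$ either has type $t$ and lies in $G'_t$, or has a type $s\supsetneq t$ and lies in $E'_s\subseteq V'_s$. Hence $x'\in V'_t$.
\end{proof}

The sets $V_t$ overlap, and labellings defined on them need not agree. The purpose of the axioms is to make these sets disjoint without losing the points that meet the demands.

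\section{Axioms}\label{s:axioms}

The following notion says that a subset is as good as the whole set when seen from outside a given upset.

\begin{definition}
Let $W$ be an upset and $S'\subseteq S\subseteq W$. We say that $S'$ is \emph{$W$-full in $S$} if $\dn S\sm W\subseteq\dn S'$, and $S'$ is nonempty whenever $S$ is. A set $F\subseteq W$ is \emph{$W$-closed} if $W\sm F$ is an upset, that is, if $\dn F\cap W=F$.
\end{definition}

Fullness is transitive. Any set between $S$ and a full subset of $S$ is full in $S$. If $S'_i$ is full in $S_i$ for finitely many $i$, then $\bigcup S'_i$ is full in $\bigcup S_i$. Finite unions of $W$-closed sets are $W$-closed.

The necessity of the two axioms is proved in~\cite{DJ18}. We include short proofs, because the constructions are used again in Subsection~\ref{ss:KC}.

\subsection{Splitting axiom}

\begin{proposition}\label{pr:necS}
Every existentially closed Heyting algebra satisfies \Sv.
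\end{proposition}

\begin{proof}
Let $B_1\cup B_2\Subset A\ne\emptyset$ in its space $Y$. Order $I=\{0,1,2,3\}$ as a diamond with least element $0$ and greatest element $3$. Let $Y'\subseteq Y\times I$ be the subspace whose layers $0,1,2,3$ are, respectively,
\[B_1\cap B_2,\qquad Y\sm B_2,\qquad Y\sm B_1,\qquad Y\sm A.\]
The layers cover $Y$ and the last three are upsets, so the projection $\pi:Y'\to Y$ is a surjective p-morphism. For $i=1,2$, let $A_i$ be the part of $\pi^{-1}(A)$ in layers $0$ and $i$. Then $\pi^{-1}(B_i)\subseteq A_i$ and $A_1\cap A_2=\pi^{-1}(B_1\cap B_2)$. The set $\pi^{-1}(A)\sm A_2=(A\sm B_2)\times\{1\}$ is nonempty and generates the downset $A_1$, and symmetrically. So the instance has witnesses in the algebra of $Y'$.
\end{proof}

For the rest of this subsection, $Y$ is an Esakia space satisfying (S). We use (S) in the following form. \emph{If $B_1,B_2$ are downsets disjoint from a set $S$, then $\dn S$ is the union of two downsets $A_1,A_2$ such that}
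\begin{equation}\label{eq:S}
A_1\cap A_2\subseteq B_1\cap B_2,\qquad B_i\cap\dn S\subseteq A_i=\dn(A_i\cap S),
\end{equation}
\emph{and $A_1,A_2$ are nonempty if $S$ is.} For $S\neq\emptyset$, apply (S) to $A=\dn S$ and the downsets $B_i\cap A$. A point of $A\sm A_2$ lies below a point of $S$, which is outside $A_2$ and hence in $A_1$. This gives $A_1=\dn(A_1\cap S)$, and the case of $A_2$ is symmetric.

\begin{lemma}\label{lem:three}
Let $W$ be an upset of $Y$.
\begin{enumerate}[label=(\roman*)]
\item Every $S\subseteq W$ has two disjoint $W$-full subsets.
\item Every $S\subseteq W$ has a $W$-closed $W$-full subset.
\item If $W$ is the union of upsets $U_1,\dots,U_n$, then it is the disjoint union of upsets $W_i\subseteq U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:S} with $B_1=B_2=Y\sm W$, and take $A_1\cap S$ and $A_2\cap S$.

(ii) By taking finite unions, we may assume that $S=V\sm U$ for upsets $U$ and $V\subseteq W$. Then $\dn S\cap V=S$. Apply \eqref{eq:S} with $B_1=Y\sm W$ and $B_2=Y\sm V$. The set $F=A_1\cap W$ is $W$-closed. A point of $F\sm V$ would lie in $B_2\cap\dn S\subseteq A_2$, hence in $A_1\cap A_2\subseteq B_1$, which is impossible. So $F\subseteq \dn S\cap V=S$, that is, $F=A_1\cap S$. This set is $W$-full in $S$ by \eqref{eq:S}.

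(iii) Let $n=2$. Apply \eqref{eq:S} with $S=U_1\cap U_2$ and $B_i=Y\sm U_i$, and put $W_i=U_i\sm A_i$. These upsets are disjoint because $S\subseteq A_1\cup A_2$. Suppose that $x\in U_1\sm W_1$. Then $x\in A_1\sm B_1$, so $x\notin A_2$. Since $x\in\dn S$, it follows that $x\notin B_2$. Thus $x\in W_2$. By symmetry $W=W_1\cup W_2$.

For $n>2$, first write $W$ as a disjoint union of upsets $W_1\subseteq U_1$ and $W'\subseteq U_2\cup\dots\cup U_n$. Then use induction on the cover of $W'$ by the sets $W'\cap U_i$ with $i\ge2$.
\end{proof}

\begin{lemma}\label{lem:part}
Let $W$ be the union of upsets $U_1,\dots,U_n$, and let $S_i\subseteq U_i$. Then $W$ is the disjoint union of upsets $W_i\subseteq U_i$ such that $S_i\cap W_i$ is $W$-full in $S_i$.
\end{lemma}

\begin{proof}
Given $i\ne j$, Lemma~\ref{lem:three}(i) provides disjoint $W$-full subsets $K_1,K_2$ of $K=S_i\cap S_j$. Then $(S_i\sm K)\cup K_1$ and $(S_j\sm K)\cup K_2$ are disjoint $W$-full subsets of $S_i$ and $S_j$. We shrink the sets in this way for each pair in turn, and then apply Lemma~\ref{lem:three}(ii). We obtain pairwise disjoint $W$-closed sets $F_i$ with $F_i$ $W$-full in $S_i$.

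The sets $U'_i=U_i\sm\bigcup_{j\ne i}F_j$ are upsets. They cover $W$, because $F_i\subseteq U'_i$. Lemma~\ref{lem:three}(iii) gives a partition of $W$ into upsets $W_i\subseteq U'_i$. Since $F_i$ misses $U'_j$ for $j\ne i$, we have $F_i\subseteq W_i$.
\end{proof}

\begin{remark}\label{rem:disj}
If $W$ is also a downset, the two proofs above use only instances of (S) in which $B_1\cap B_2=\emptyset$. Indeed, in each use of \eqref{eq:S} the two downsets intersect in $Y\sm W$, which now misses $\dn S$. In the induction for (iii), the set $W'$ is again a downset.
\end{remark}

\subsection{Density axiom}

\begin{proposition}\label{pr:necD}
Every existentially closed Heyting algebra satisfies \Dv.
\end{proposition}

\begin{proof}
Let $C\Subset A\ne\emptyset$ in its space $Y$. Let $Y'\subseteq Y\times\{0<1\}$ have layers $A$ and $Y\sm C$. The projection $\pi$ is a surjective p-morphism, and $\pi^{-1}(C)\Subset A\times\{0\}\Subset\pi^{-1}(A)$.
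\end{proof}

\begin{lemma}\label{lem:thin}
Let $Y$ satisfy (D) and (S), let $W$ be an upset, and let $S,T_1,\dots,T_n\subseteq W$. Then $S$ has a $W$-closed $W$-full subset $F$ such that $T_i\subseteq\dn(T_i\sm F)$ for all $i$.
\end{lemma}

\begin{proof}
Partition $S$ into finitely many nonempty pieces $Q$ such that each $T_i$ either contains $Q$ or misses it. By Lemma~\ref{lem:three}(ii), each $Q$ has a $W$-closed $W$-full subset $Q'$. Put $A=\dn Q'$ and $C=A\sm W$. Then $A\sm C=Q'$, so $C\Subset A\neq\emptyset$. By (D) there is $B\ne\emptyset$ with $C\Subset B\Subset A$.

Let $F_Q=B\cap W=B\sm C$. This is a $W$-closed subset of $Q'$. It is $W$-full in $Q'$, and hence in $Q$, because $\dn F_Q=B\supseteq C$. Moreover $A\sm B\subseteq Q\sm F_Q$, so $F_Q\subseteq A\subseteq\dn(Q\sm F_Q)$.

Take $F=\bigcup_QF_Q$. If $x\in T_i\cap F_Q$, then $Q\subseteq T_i$, and $x$ lies below a point of $Q\sm F_Q\subseteq T_i\sm F$.
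\end{proof}

We come to the central step.

\begin{theorem}\label{th:ind}
Let $Y$ satisfy (D) and (S), and let $(E_t,V_t)_{t\in P}$ be a guide on $Y$. For every $t\in P$, every upset $V\subseteq V_t$ has a labelling $f$ such that:
\begin{enumerate}[label=(\roman*)]
\item $t\subseteq f(x)$ and $x\in E_{f(x)}$ for all $x\in V$;
\item $f^{-1}(t)$ is $V$-full in $E_t\cap V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The plan is to give the label $t$ to a thin lower part of $V$, and to share the rest among the larger types. We use downward induction on $t$. Throughout, $s$ ranges over the types that strictly contain $t$; there may be none.

By Lemma~\ref{lem:thin}, the set $E_t\cap V$ has a $V$-closed $V$-full subset $F$ such that
\begin{equation}\label{eq:thin}
E_s\cap V\subseteq\dn\big((E_s\cap V)\sm F\big)\qquad\text{for all }s.
\end{equation}
Put
\[W=(V\sm F)\cap\bigcup_sV_s,\qquad A=V\sm W.\]
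Then $W$ is an upset. By (G1) we have $F\subseteq A\subseteq E_t\cap V$, so $A$ is $V$-full in $E_t\cap V$. Also $E_s\cap W=(E_s\cap V)\sm F$.

By Lemma~\ref{lem:part}, $W$ is a disjoint union of upsets $W_s\subseteq V_s$ such that $E_s\cap W_s$ is $W$-full in $E_s\cap W$. Let $f_s$ be the labelling of $W_s$ given by the induction hypothesis for $s$. Let $f$ be equal to $t$ on $A$ and to $f_s$ on $W_s$. Then (i) and (ii) hold. The map $f$ preserves the order, because the $W_s$ are upsets and the values of $f_s$ contain $t$. The demands at points of $W_s$ are met inside $W_s$.

It remains to consider a point $x\in A$ and a demand of $t$. By (G2), $x\in\dn E_s$ for some $s$ meeting this demand. Since $V$ is an upset, $x\in\dn(E_s\cap V)$. By \eqref{eq:thin}, $x\in\dn(E_s\cap W)$. As $x\notin W$, fullness gives $x\in\dn(E_s\cap W_s)$. As $x\notin W_s$, condition (ii) for $f_s$ gives $x\in\dn f_s^{-1}(s)$. So the demand is met above $x$.
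\end{proof}

\begin{theorem}\label{th:HA}
\Dv\ and \Sv\ axiomatize the model completion of Heyting algebras.
\end{theorem}

\begin{proof}
Condition (a) of Lemma~\ref{lem:crit} holds by Propositions~\ref{pr:necS} and~\ref{pr:necD}. For (b), suppose that $H$ satisfies the axioms, and take the guide of Lemma~\ref{lem:guide}. By Lemma~\ref{lem:part}, $X$ is a disjoint union of upsets $W_t\subseteq V_t$ with $E_t\cap W_t\ne\emptyset$. Theorem~\ref{th:ind} gives a labelling of each $W_t$ that takes the value $t$. The union $f$ of these labellings is a surjective labelling of $X$, and $x\in E_{f(x)}\subseteq C_{f(x)}$ for all $x$. By Lemma~\ref{lem:label}, $\varphi$ holds in $H$.
\end{proof}

\subsection{The weak excluded middle}\label{ss:KC}

Let $\mathcal{KC}$ be the variety of Heyting algebras satisfying $\neg a\vee\neg\neg a=1$. Dually, each point $x$ lies below a unique maximal point $\mu(x)$. By \emph{restricted} \Sv\ we mean the axiom with the additional premise $b_1\vee b_2\vee\neg\neg a=1$ (compare axiom S2 of~\cite{DJ18}). This premise says that $\mu(x)\notin A$ for all $x\in B_1\cap B_2$. It holds if $B_1\cap B_2=\emptyset$, and also if $A$ contains no maximal point of the space.

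\begin{theorem}\label{th:KC}
\Dv\ and restricted \Sv\ axiomatize the model completion of $\mathcal{KC}$.
\end{theorem}

\begin{proof}
For (a), we check that the two constructions above stay in $\mathcal{KC}$. In Proposition~\ref{pr:necD}, $C$ contains no maximal point, so $(\mu(x),1)$ is the greatest point above $(x,i)$. In Proposition~\ref{pr:necS}, the greatest point above $(x,i)$ is $(\mu(x),3)$ if $\mu(x)\notin A$. If $\mu(x)\in A$, then $i\in\{1,2\}$ by the additional premise, and the greatest point is $(\mu(x),i)$.

For (b), let $H,H'\in\mathcal{KC}$, and let $H$ satisfy the axioms. We may assume that $\Sigma$ is closed under $\neg$. Take the guide of Lemma~\ref{lem:guide}. By Remark~\ref{rem:disj}, $X$ is again a disjoint union of upsets $W_t\subseteq V_t$ with $E_t\cap W_t\ne\emptyset$. Fix $t$ and put $W=W_t$; this set is also a downset. By Lemma~\ref{lem:label}, it suffices to find a labelling $f$ of $W$ that takes the value $t$ and satisfies $x\in C_{f(x)}$.

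Let $m=\{u\in\Sigma\mid\neg\neg u\in t\}$. This is the type of the maximal point above any point of type $t$. If a type $s\supseteq t$ contains $u$, then $\neg u\notin t$, so $\neg\neg u\in t$. Hence $m$ is the greatest type containing $t$, and it has no demands.

By (G1), each $x\in W$ lies in $E_s\subseteq C_s$ for some $s\supseteq t$, so $t\cap\Sigma_0\subseteq x\cap\Sigma_0\subseteq m$. Therefore $O=W\cap C_m$ is an upset. It contains every maximal point $x$ of $W$, since for $u\in m\cap\Sigma_0$ we have $\neg\neg u\in x$ and thus $u\in x$. So $W\sm O\Subset W$, and (D) gives $N\ne\emptyset$ with
\[W\sm O\Subset N\Subset W.\]
The downset $N$ contains no maximal point of $X$. Hence the Esakia space $N$ satisfies (D) and the unrestricted (S).

The subsets of $X$ that either contain $O$ or miss it include all the $C_s$, and they are closed under Boolean operations and $\dn$. So they include all the $E_s$. If $E_s$ misses $O$, then $E_s\cap W\subseteq N$. If $E_s$ contains $O$, then $N=\dn(N\cap O)\subseteq\dn(N\cap E_s)$. In both cases $N\cap\dn E_s\subseteq\dn(N\cap E_s)$, and $E_s$ meets $N$ if it meets $W$.

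Thus $(E_s\cap N,V_s\cap N)_{s\in P}$ is a guide on $N$, with $V_t\cap N=N$ and $E_t\cap N\ne\emptyset$. Theorem~\ref{th:ind} gives a labelling of the space $N$ that takes the value $t$, has all its values between $t$ and $m$, and satisfies $x\in C_{f(x)}$. Extend it by the value $m$ on the upset $W\sm N\subseteq O$.
\end{proof}

\section{Other signatures and subvarieties}\label{s:other}

\subsection{Brouwerian algebras}

For a Brouwerian algebra $L$, let $L_\bot$ be the Heyting algebra obtained by adding a new least element. Each interval $[c,1]$ of $L$ is a subalgebra of $L$ and a Heyting algebra. Both constructions preserve the \emph{prelinearity} law $(a\to b)\vee(b\to a)=1$.

\begin{proposition}\label{pr:nobot}
Let $\K$ and $\K^-$ be the varieties of Heyting algebras and of Brouwerian algebras, or their prelinear subvarieties. Then $\K^-$ has a model completion. Its models are the $L\in\K^-$ that satisfy Density~1 and all of whose intervals $[c,1]$ are existentially closed in $\K$.
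\end{proposition}

\begin{proof}
The variety $\K$ has a finitely axiomatizable model completion, by Theorem~\ref{th:HA} or, in the prelinear case, by~\cite{DJ18}. So the stated conditions are expressed by finitely many sentences.

(a) Let $L$ be existentially closed. Density~1 has a witness in $L_\bot$. Suppose that $[c,1]\subseteq M\in\K$, and that an existential sentence over $[c,1]$ holds in $M$. Amalgamate $L_\bot$ and $M_\bot$ over $[c,1]_\bot$ in $\K$. In the sentence, replace $0$ by $c$ and restrict the quantifiers to elements $\ge c$. The result holds in the amalgam, hence in $L$. So the original sentence holds in $[c,1]$.

(b) Let $L$ satisfy the conditions, and let $L_0$ be a common finitely generated subalgebra of $L$ and $L'\in\K^-$. The meet $m$ of the generators is the least element of $L_0$. Choose $c\ne1$ in $L$ with $c\ll m$. Then $c<m$, and $u\to c=c$ for all $u\in L_0$. So $L_0\cup\{c\}$ is a Heyting subalgebra of $[c,1]$ isomorphic to $(L_0)_\bot\subseteq L'_\bot$. By Lemma~\ref{lem:crit} for $\K$, an existential sentence over $L_0$ that holds in $L'$ holds in $[c,1]$, and therefore in $L$.
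\end{proof}

Every element occurring in \Dv\ or \Sv\ lies above $a$. So these axioms hold in $L$ iff they hold in all the intervals $[c,1]$. This proves the third line of the table.

\subsection{Bounded Brouwerian semilattices}

We recall the following facts from~\cite[Section 3 and Theorem 4.6]{CG}, with the order reversed. A minimal extension of a finite Brouwerian semilattice $L_0$ is determined, up to isomorphism over $L_0$, by data of one of two kinds. Here $a$ ranges over the meet-irreducibles of $L_0$.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item A pair $(h,G)$, where $h\in L_0$ and $G$ is an antichain of meet-irreducibles strictly below $h$. The extension is generated by an element $x\notin L_0$ such that, for all $a$,
\begin{gather*}
x\to a\in L_0,\qquad a\to x\in\{x,1\},\\
x\le a\iff h\le a,\qquad a\le x\iff a\le g\text{ for some }g\in G.
\end{gather*}
Any such $x$, in any extension of $L_0$, generates a copy of it over $L_0$.
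\item A triple $(h_1,h_2,g)$, where $g$ is meet-irreducible and $h_1\wedge h_2$ is its upper cover $g^+$. The extension is generated by $x_1,x_2\notin L_0$ such that $x_2\to g=x_1$, $x_1\to g=x_2$, and $x_i\le a$ iff $h_i\le a$. Its meet-irreducibles are $x_1$, $x_2$ and those of $L_0$ other than $g$. It embeds over $L_0$ into every $L\supseteq L_0$ that satisfies Splitting.
\end{enumerate}
Recall also that if $g$ is meet-irreducible and $b\nleq g$, then $b\to g=g$.

\begin{proposition}
Density~2 and Splitting axiomatize the model completion of bounded Brouwerian semilattices.
\end{proposition}

\begin{proof}
(a) A bounded $L$ embeds into an existentially closed Brouwerian semilattice, which satisfies both axioms by~\cite{CG}. The witnesses for instances from $L$ lie in the interval $[0_L,1]$, which is a bounded extension of $L$.

(b) Let $L$ satisfy the axioms, and let $L_0$ be a finite bounded subalgebra. We must embed each minimal extension of $L_0$ that preserves $0$. By (M2), only the case $(h,G)$ remains. If $G$ were empty, then $a\to x=x$ for all $a$, so $x=0\to x=1$, which is absurd. Let $G=\{g_1,\dots,g_k\}$ with $k\ge1$, and let $d$ be the meet of those $a$ that lie below no $g_i$. Then $g_i\ll h$ and $d\to g_i=g_i$ for all $i$.

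Realize the triple $(h,g_1^+,g_1)$ by $x_1,x_2\in L$, and put $y_0=x_1$. By (M2) we have $1\neq y_0\ll h$, and $y_0\to a=a$ whenever $h\nleq a$ and $a\ne g_1$. Also $d\to y_0=x_2\to(d\to g_1)=y_0$. Using Density~2, choose successively $y_1,\dots,y_k\ne1$ with
\[y_{i-1}\ll y_i,\qquad g_i\ll y_i,\qquad y_i\ll h,\qquad d\to y_i=y_i.\]
We check that $x=y_k$ satisfies (M1).

If $h\le a$, then $x\le a$. If $h\nleq a$, then $x\to a=a\ne1$: this follows from $y_0\le x$ when $a\ne g_1$, and from $g_1\ll y_1\le x$ when $a=g_1$. If $a\le g_i$ for some $i$, then $a\le x$. Otherwise $d\le a$, so $a\to x=x\ne1$. Finally, if $x$ belonged to $L_0$, then $x=h$, because they have the same meet-irreducibles above them. This would give $x=h\to x=1$, a contradiction.
\end{proof}

\subsection{Signatures without meet}

\begin{proof}[End of the proof of Theorem~\ref{th:A}]
Let $\wedge\notin\tau$, and let $T$ be the finite axiomatization obtained for $\tau\cup\{\wedge\}$. The meet is definable as the infimum for the order given by $a\to b=1$. So the $\tau$-reducts of the models of $T$ are the models of a finite theory $T_\tau$. They lie in $\K_\tau$, and every member of $\K_\tau$ embeds into one of them.

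By distributivity and the identities
\[(a\wedge b)\to c=a\to(b\to c),\qquad a\to(b\wedge c)=(a\to b)\wedge(a\to c),\]
every term of $\tau\cup\{\wedge\}$ is equal to a meet of $\tau$-terms. An equation $s=t$ is equivalent to $(s\to t)\wedge(t\to s)=1$, and hence to a conjunction of $\tau$-equations. Therefore $T_\tau$ inherits quantifier elimination from $T$.
\end{proof}

\subsection{Subvarieties}

Maksimova~\cite{Mak77} proved that exactly eight varieties of Heyting algebras are amalgamable: the whole variety, $\mathcal{KC}$, and six locally finite ones. She also proved that exactly four varieties of Brouwerian algebras are amalgamable: the trivial one, and those generated by the two-element chain, by all chains, and by all algebras. For lack of a reference we prove the analogue for semilattices.

\begin{lemma}\label{lem:four}
A nontrivial amalgamable variety $\mathcal V$ of Brouwerian semilattices is generated by the two-element chain, or is generated by all finite chains, or is the whole variety.
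\end{lemma}

\begin{proof}
Write $\Up(R)$ for the algebra of upsets of a finite poset $R$. By local finiteness, $\mathcal V$ is determined by the class $\mathcal R$ of finite rooted posets $R$ with $\Up(R)\in\mathcal V$. By K\"ohler's duality~\cite{Koh81}, $\mathcal R$ is closed under rooted subposets and p-morphic images. Let $F_n$ consist of a root below $n\geq1$ maximal points.

We claim that if $F_n,R_1,\dots,R_n\in\mathcal R$, then $\mathcal R$ contains the poset $R$ obtained by adding a root below $R_1\sqcup\dots\sqcup R_n$. The algebra $M=\Up(R_1\sqcup\dots\sqcup R_n)$ lies in $\mathcal V$. Its coatoms $m_1,\dots,m_n$ generate a Boolean subalgebra $B$. Embed $B$ into $\Up(F_n)$ by sending $m_i$ to the set of all maximal points except the $i$-th. The set $u$ of all maximal points then satisfies $m_i\ll u\ne1$.

Amalgamate $M$ and $\Up(F_n)$ over $B$ in $\mathcal V$. Each $b\in M\sm\{1\}$ lies below some $m_i$. So $b\le u$ and $u\to b\le u\to m_i=m_i\le u$, whence $u\to b=b$. In particular $u\notin M$. Thus $M\cup\{u\}$ is a subalgebra isomorphic to $\Up(R)$, which proves the claim.

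If $\mathcal R$ contains a poset that is not a chain, it contains $F_2$. By the claim it contains all complete binary trees of finite height. Hence it contains their rooted subposets, which include all finite trees, and hence all finite rooted posets. If $\mathcal R$ consists of chains and contains $F_1$, it contains all finite chains by the claim. Otherwise it contains only the one-point poset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
A variety with a model completion is amalgamable, and all the varieties listed above are finitely based. For Heyting algebras, use Theorems~\ref{th:HA} and~\ref{th:KC}. Of the six locally finite cases, four are settled in~\cite{DJ18}, and the other two are the Boolean and the trivial variety.

In a chain, $a\vee b=((a\to b)\to b)\wedge((b\to a)\to a)$. So the proper amalgamable varieties of Brouwerian semilattices are term equivalent to those of Brouwerian algebras. The two whole varieties are covered by Theorem~\ref{th:A}, and the prelinear one by Proposition~\ref{pr:nobot}. The trivial variety is its own model completion.

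There remains the variety generated by the two-element chain, that of generalized Boolean algebras. Here the axioms say that there is no least element and no coatom. Their instances have witnesses in the extensions $L\to L\times L$ given by $a\mapsto(a,1)$ and by $a\mapsto(a,a)$, respectively. A minimal extension of a finite $L_0$ in this variety either adds a coatom or replaces a coatom $g$ by two. In a model of the axioms, the first is realized by $m\to c$, where $m$ is the least element of $L_0$ and $c<m$. The second is realized by $x$ and $x\to g$, where $g<x<1$.
\end{proof}

\section{Diagonalizable algebras}\label{s:GL}

We identify a diagonalizable algebra with the algebra of clopen subsets of its space of ultrafilters. This space carries a transitive relation $R$, and $\Diamond S$ is the set of points with an $R$-successor in $S$. The defining equation says that $\Diamond S\subseteq\Diamond(S\sm\Diamond S)$. From now on in this section, `open' has the meaning given in the introduction, and all sets are clopen in the topological sense.

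\begin{proof}[Proof of Theorem~\ref{th:C}]
(a) Let $Y$ be the space of a diagonalizable algebra, and let $\prec$ be a transitive antisymmetric relation on a finite set $I$. On a subset $Y'\subseteq Y\times I$, put $(x,i)R(y,j)$ iff $xRy$ and $i\prec j$.

The algebra of $Y'$ is diagonalizable. Indeed, let $p\in\Diamond S$, and let $j$ be maximal among the layers that contain a successor of $p$ in $S$. If $j\not\prec j$, such a successor lies in $S\sm\Diamond S$. If $j\prec j$, we get a successor in $S\sm\Diamond S$ by applying the defining equation in $Y$ to the $j$-th layer of $S$.

For Reduction, let $I=\{0,1,2\}$ be reflexive with $0\prec1$ and $0\prec 2$, and take the layers $\neg(v_1\vee v_2)$, $v_1$, $v_2$. For Doubling, take the diamond with $0$ and $3$ reflexive and $1$ and $2$ irreflexive, and the layers $\neg w$, $e$, $e$, $w$. In both cases the projection is a surjective p-morphism, and layers $1$ and $2$ are the required witnesses.

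(b) Let $M$ satisfy the axioms, and let $X$ be its space. Define $W$-full and $W$-closed sets with $\Diamond$ in place of $\dn$ and open sets in place of upsets; thus $F\subseteq W$ is $W$-closed if $W\sm F$ is open. Doubling gives parts (i) and (ii) of Lemma~\ref{lem:three}. Reduction gives (iii) for $n=2$, and hence for all $n$. So Lemma~\ref{lem:part} holds in $X$, with the same proof.

Let $M$ and $M'$ have a common subalgebra $M_0$, and let an existential sentence over $M_0$ hold in $M'$. Define $\Sigma$, $\Sigma_0$, types and the sets $C_t\in M_0$ as in Section~\ref{s:types}, using ultrafilters. Put
\[\Delta=\{u\in\Sigma\mid\Box u\in\Sigma\},\qquad\beta(t)=\{u\in\Delta\mid\Box u\in t\}.\]
Write $t\lhd s$ if $\beta(t)\subseteq s\cap\beta(s)$, and $t<s$ if in addition $\beta(t)\ne\beta(s)$. The relation $\lhd$ is transitive, and it holds between the types of $R$-related ultrafilters of $M'$. By downward recursion on $\beta(t)$, define the following elements of $M_0$:
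\begin{align*}
G_t&=\bigcap_{u\in\Delta\sm\beta(t)}\Diamond\bigcup\{E_s\mid t<s,\ u\notin s\},\\
K_t&=\Big(G_t\cap\bigcup\{C_s\mid t\lhd s,\ \beta(s)=\beta(t)\}\Big)\cup\bigcup_{t<s}E_s,\\
V_t&=K_t\cap\Box K_t,\qquad E_t=C_t\cap G_t\cap\Box V_t,\qquad O_t=E_t\cup V_t.
\end{align*}
The set $G_t$ depends only on $\beta(t)$. The sets $V_t$ and $O_t$ are open, and $O_t\subseteq\Box V_t$.

We show by downward induction on $\beta(t)$ that every ultrafilter $x'$ of $M'$ of type $t$ lies in $E_t$. If $u\in\Delta\sm\beta(t)$, then $x'$ has a successor containing $\neg u\wedge\Box u$. Its type $s$ satisfies $t<s$ and $u\notin s$. So $x'\in G_t$, and the same holds for every ultrafilter whose type has the same value of $\beta$. Hence all successors of $x'$ lie in $K_t$, and $x'\in\Box V_t$ by transitivity. It follows that $E_t\neq\emptyset$ and $\bigcup_tO_t=1$ in $M_0$, and therefore in $M$.

A \emph{labelling} of an open set $W\subseteq X$ is now a map $f$ from $W$ to the types, with clopen fibres, such that for all $x\in W$:
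\begin{itemize}
\item $x\in C_{f(x)}$, and $xRy$ implies $f(x)\lhd f(y)$;
\item for each $u\in\Delta\sm\beta(f(x))$ there is $y$ with $xRy$ and $u\notin f(y)$.
\end{itemize}

\noindent\underline{Claim:} Every open $W\subseteq O_t$ has a labelling $f$ with values in $\{t\}\cup\{s\mid t\lhd s\}$ such that $f^{-1}(t)$ contains a $W$-full subset of $E_t\cap W$.

\smallskip\noindent\underline{Proof of the Claim:} We use downward induction on $\beta(t)$. By Doubling, $E_t\cap W$ has a $W$-full subset $F$ with $W\cap\Diamond F=\emptyset$. Put $V=(W\cap V_t)\sm F$. All successors of points of $W$ lie in $V$, so $V$ is open. Moreover $F\subseteq W\sm V\subseteq E_t$.

Let $U=V\cap\bigcup_{t<s}O_s$. By Lemma~\ref{lem:part}, $U$ is a disjoint union of open sets $W_s\subseteq O_s$, for $t<s$, with $E_s\cap W_s$ $U$-full in $E_s\cap U=E_s\cap V$. Label each $W_s$ by the induction hypothesis, and label $W\sm V$ by $t$. A point $x\in V\sm U$ lies in $K_t$ but in no $E_s$ with $t<s$. So $x\in G_t\cap C_s$ for some $s$ with $t\lhd s$ and $\beta(s)=\beta(t)$. Label $x$ by the first such $s$ in a fixed enumeration of the types.

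We only need to check the conditions at a point $x\in W\sm U$. There $x\in G_t\cap C_{f(x)}$ and $\beta(f(x))=\beta(t)$. Every successor $y$ of $x$ lies in $V$, so $t\lhd f(y)$, which means $f(x)\lhd f(y)$. Let $u\in\Delta\sm\beta(t)$. Then $x\in\Diamond(E_s\cap V)$ for some $s$ with $t<s$ and $u\notin s$. Since $x\notin U$, fullness gives $x\in\Diamond(E_s\cap W_s)$. Since $x\notin W_s$, the induction hypothesis gives $x\in\Diamond f^{-1}(s)$.\hfill$\blacksquare$

\smallskip
By Lemma~\ref{lem:part}, $X$ is a disjoint union of open sets $W_t\subseteq O_t$ with $E_t\cap W_t\ne\emptyset$. The Claim now yields a surjective labelling $f$ of $X$. The map $u\mapsto\{x\mid u\in f(x)\}$ from $\Sigma$ to $M$ is injective and fixes $\Sigma_0$. It respects the Boolean operations and $\Box$ wherever they are defined in $\Sigma$. So the sentence holds in $M$.
\end{proof}

\section{Properties of existentially closed algebras}\label{s:prop}

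We begin with the example announced in the introduction. The sets in this proof are subsets of $2^\omega$ and need not be clopen. A \emph{perfect} set is a closed set, possibly empty, without isolated points.

\begin{proof}[Proof of Proposition~\ref{pr:perfect}]
The closure of any union of perfect sets is perfect, so the lattice is complete. The meet of $A$ and $B$ is $A\cup B$, their join is the largest perfect subset of $A\cap B$, and $1=\emptyset$. The set $\cl(B\sm A)$ is perfect and is the implication $A\to B$. Thus $A\ll B$ means that $B$ is a nowhere dense subset of $A$. By Theorem~\ref{th:HA} we have two axioms to check.

Let $C$ be nowhere dense in $A\ne\emptyset$. For each cylinder that meets $C$, and for the whole space, choose inside it a nonempty perfect subset of $A\sm C$ that is nowhere dense in $A$. Let $B$ be the union of $C$ and these sets. Only finitely many cylinders have diameter above a given positive bound, so $B$ is closed, and hence perfect. The set $C$ is nowhere dense in $B$ by construction, and $B$ is nowhere dense in $A$ by Baire's theorem. This proves \Dv.

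Let $B_1\cup B_2$ be nowhere dense in $A\ne\emptyset$. For $i=1,2$, pick a point of $A\sm(B_1\cup B_2)$ in each cylinder that meets $B_i$ and in the whole space, all chosen points being distinct. We get disjoint nonempty sets $D_1,D_2$ with $\cl D_i=D_i\cup B_i$. Put $B=B_1\cap B_2$. The two sets $\cl D_i\sm B$ are disjoint and closed in $A\sm B$, which is a zero-dimensional separable metric space. So $A\sm B$ has a partition into relatively open sets $U_i\supseteq\cl D_i\sm B$.

The sets $A_i=\cl U_i=U_i\cup B$ are nonempty and perfect, and $B_i\subseteq A_i$. They satisfy $A\sm A_2=U_1$, $A\sm A_1=U_2$ and $A_1\cap A_2=B_1\cap B_2$. This proves \Sv.
\end{proof}

By Pitts' theorem~\cite{Pit92}, each term $\theta(\bar p,q)$ has uniform interpolants $\theta^\forall(\bar p)$ and $\theta^\exists(\bar p)$. For every term $\gamma$ without $q$, the inequality $\gamma\le\theta$ is valid iff $\gamma\le\theta^\forall$ is, and $\theta\le\gamma$ is valid iff $\theta^\exists\le\gamma$ is. Po{\l}acik~\cite{Pol98} showed that these operations differ from the topological interpretation of propositional quantifiers. In our example they are the true infinite meets and joins.

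\begin{proposition}
In the algebra $H$ of perfect sets, $\theta^\forall(\bar a)=\bigwedge_{b\in H}\theta(\bar a,b)$ and $\theta^\exists(\bar a)=\bigvee_{b\in H}\theta(\bar a,b)$ for every term $\theta$ and every tuple $\bar a$.
\end{proposition}

\begin{proof}
Clearly $\theta^\forall(\bar a)$ is a lower bound of the elements $\theta(\bar a,b)$. Let $c$ be any lower bound. Since $H$ is existentially closed, $c\le\theta(\bar a,q)$ holds in the extension obtained by freely adjoining $q$ to $H$. So there is a term $\gamma$ with parameters in $H$, of value $1$, such that $\gamma\wedge c\le\theta(\bar a,q)$ is valid when the parameters are read as variables. Then $\gamma\wedge c\le\theta^\forall(\bar a)$ is valid too, and so $c\le\theta^\forall(\bar a)$ in $H$. For an upper bound $c$, argue in the same way with $\theta(\bar a,q)\le\gamma\to c$.
\end{proof}

Finally, comparing the lines of the table shows that the axiomatization of Carai and Ghilardi is irredundant.

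\begin{proposition}
In Brouwerian semilattices, none of Density~1, Density~2 and Splitting follows from the other two.
\end{proposition}

\begin{proof}
A nontrivial existentially closed bounded Brouwerian semilattice satisfies Density~2 and Splitting, and it fails Density~1 at $c=0$.

The chain $\mathbb Q\cap(0,1]$ satisfies Density~1 and Density~2. It fails Splitting, since that axiom produces incomparable elements $a_1,a_2$.

An existentially closed Brouwerian algebra satisfies Density~1. It also satisfies Splitting, because the witnesses of \Sv\ give
\[a_2\to b_1=(a_1\vee a_2)\to b_1=(b_1\vee b_2)\to b_1=b_2\to b_1,\]
and symmetrically. It has incomparable elements, and they have a join. By~\cite[Proposition 1.1]{CG} this cannot happen in an existentially closed Brouwerian semilattice. So Density~2 fails.
\end{proof}

\end{document}
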